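\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]

\title{\textsc{On density of infinite subsets under transvections}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge 2$, $\epsilon>0$, and let $A$ be an infinite subset of $\mathbb T^n$. Dong proved that $gA$ is $\epsilon$-dense for some $g\in SL(n,\mathbb Z)$. We give a short proof from first principles, in which $g$ is a power of an explicit transvection. It uses no measures, Fourier analysis or equidistribution. By a separate elementary argument with transvections, we also show that the conclusion holds for every finite set with more than $C_{n,\delta}\,\epsilon^{-2n-\delta}$ points, for any $\delta>0$.
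\end{abstract}

\section{Introduction and Results}

Let a group or semigroup $G$ act on a compact metric space $(Y,d)$. A subset of $Y$ is \emph{$\epsilon$-dense} if it meets every open ball of radius $\epsilon$. One may ask whether an arbitrary infinite subset can be made $\epsilon$-dense by a single element of $G$. This note treats the linear action of $SL(n,\mathbb Z)$ on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$. We write $S^1=\mathbb R/\mathbb Z$, $|\cdot|$ for the maximum norm on $\mathbb R^n$, and $d_L$ for the metric it induces on $\mathbb T^n$. Using the Euclidean metric would only change constants.

\subsection{Dense images of infinite subsets}

Glasner \cite{gl} showed that every infinite subset of $S^1$ has, for each $\epsilon>0$, an $\epsilon$-dense dilate by an integer. The following term comes from \cite{do1}.

\begin{definition}
The system $(Y,d,G)$ has the {\bf Glasner property} if, for each infinite $A\subset Y$ and each $\epsilon>0$, at least one of the sets $gA$, $g\in G$, is $\epsilon$-dense.
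\end{definition}

Our purpose is to give a simple proof of Dong's theorem \cite[Theorem 1.1]{do1}.

\begin{theorem}[Dong]\label{main}
Let $n\ge 2$. Then $(\mathbb T^n,d_L,SL(n,\mathbb Z))$ has the Glasner property.
\end{theorem}

Here is the idea. Take an integer vector $w$ whose line winds $\epsilon$-densely around the torus, and an integer linear form $\ell$ with $\ell(w)=0$. The transvection $x\mapsto x+j\ell(x)w$ belongs to $SL(n,\mathbb Z)$ for every integer $j$. It sends a short vector $v$ to within $|v|$ of the point $j\ell(v)w$ on that line, however large $j$ is. So near an accumulation point of $A$, it is enough to spread out the numbers $j\ell(v)$ modulo $1$. This is done by nested intervals.

\subsection{Quantitative density for finite subsets}

Dong deduces Theorem \ref{main} from a bound on the size of a finite set with no $\epsilon$-dense image \cite[Theorem 4.1]{do1}. That statement allows the exponent of $1/\epsilon$ to depend on $\epsilon$. Bulinski and Fish \cite{bf1} quote Dong's bound in the form $C_{n,\delta}\,\epsilon^{-4n-\delta}$. Our proof of Theorem \ref{main} needs no such bound, but transvections also yield one, with half that exponent.

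\begin{theorem}\label{quant}
Let $n\ge 2$ and $\delta>0$. There is a constant $C_{n,\delta}$ with the following property. If $\epsilon>0$, $A\subset\mathbb T^n$ has $k$ points, and no $g\in SL(n,\mathbb Z)$ makes $gA$ $\epsilon$-dense, then
$$k\le C_{n,\delta}\,\epsilon^{-2n-\delta}.$$
\end{theorem}

\subsection{Remarks about earlier proofs}

The proof in \cite{do1} combines the Fourier method of Alon and Peres \cite{ap} and Kelly and L\^e \cite{kl} with Ramanujan sums and the equidistribution theorem of Benoist and Quint \cite{bq}. A second proof \cite{do2} uses the classification of orbit closures from \cite{bq}. The arguments of Bulinski and Fish in \cite{bf2} and of Kra and Schmieding in \cite{ks} rest on the random walk estimates of He and de Saxc\'e \cite{hs}. Fish and Sanadhya \cite{fs} give a general second moment criterion, for which an equidistribution estimate has to be supplied. These later papers cover many actions that we do not consider.

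The closest earlier work, and the most elementary proof known to us, is \cite{bf1}. The idea of avoiding \cite{bq} by means of unipotent matrices is due to that paper. Bulinski and Fish multiply powers of several unipotents to form one polynomial family of matrices that works for all $A$ and $\epsilon$. They then apply the Alon--Peres method, together with Weyl's equidistribution theorem for polynomials and Hua's bound on complete exponential sums. Also related is \cite[Theorem 2]{kl}, where polynomial families give density in a translate of a subtorus.

What we add is to fix an $\epsilon$-dense circle first and to choose one transvection along it. All the analytic tools above then become unnecessary for Theorem \ref{main}. Its complete proof consists of Section \ref{elem} and Section \ref{mainproof}.

\section{Some elementary results}\label{elem}

Neither lemma in this section is new. The first is a form of Glasner's theorem \cite{gl} for sets accumulating at $0$, and its proof is the classical nested interval argument for lacunary sequences; compare also \cite{bp}.

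\begin{lemma}\label{nest}
Suppose that $X\subset\mathbb R$ contains nonzero numbers arbitrarily close to $0$, and let $U_1,\dots,U_r$ be nonempty open subsets of $S^1$. Then the set
$$\{t\in\mathbb R:\ tX \bmod 1\text{ meets each of }U_1,\dots,U_r\}$$
contains arbitrarily long intervals. In particular, it contains an integer.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Given $L>0$, take a nonzero $x\in X$ so small that $P=\{t:tx\bmod 1\in U_r\}$ contains a closed interval of length $L$. By induction, there is a closed interval $J$ of length $L+1/|x|$ such that $tX\bmod 1$ meets $U_1,\dots,U_{r-1}$ for all $t\in J$. Since $P$ has period $1/|x|$, the set $J\cap P$ contains an interval of length $L$.
\end{proof}

For an integer $q\ge 2$, put
$$w_q=(1,q,q^2,\dots,q^{n-1})\in\mathbb Z^n.$$

\begin{lemma}\label{circle}
(1) The circle $\{tw_q:t\in S^1\}$ is $\frac1q$-dense in $\mathbb T^n$.

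(2) Let $\ell$ be a linear form with integer coefficients such that $\ell(w_q)=0$. Then the map $u:x\mapsto x+\ell(x)w_q$ belongs to $SL(n,\mathbb Z)$, and
$$u^jx=x+j\ell(x)w_q\qquad\text{for all }j\in\mathbb Z.$$
\end{lemma}

\begin{proof}
(1) Given $y\in[0,1)^n$, let $d_i=\lfloor qy_i\rfloor$, and let $t=0.d_1d_2\dots d_n$ in base $q$. Then $y_i$ and the fractional part of $q^{i-1}t$ both lie in $[\frac{d_i}{q},\frac{d_i+1}{q})$, so $d_L(tw_q,y)<1/q$.

(2) The integer matrix $B=u-I$ satisfies $B^2=0$. Hence $\det u=1$ and $u^j=I+jB$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

\begin{proof}
Let $A\subset\mathbb T^n$ be infinite and let $0<\epsilon<1$. We will find a $3\epsilon$-dense image of $A$.

By compactness $A$ has an accumulation point $a\in\mathbb T^n$. So there are nonzero vectors $v_k\in\mathbb R^n$ with
$$v_k\to0,\qquad |v_k|<\epsilon,\qquad a+v_k\in A.$$
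Since $n\ge2$, the lines $\mathbb Rw_q$ and $\mathbb Rw_{q+1}$ meet only at $0$. We can therefore fix an integer $q>1/\epsilon$ such that infinitely many $v_k$ lie outside $\mathbb Rw_q$. This line is the common kernel of the forms $x_{i+1}-qx_i$, $1\le i<n$. Hence one of these forms, call it $\ell$, is nonzero at infinitely many $v_k$. Thus $X=\{\ell(v_k):k\ge1\}$ contains nonzero numbers arbitrarily close to $0$.

Take a finite $\epsilon$-dense set $\{z_1,\dots,z_r\}\subset\mathbb T^n$. By Lemma \ref{circle}(1), the open sets
$$U_i=\{t\in S^1:d_L(tw_q,z_i)<\epsilon\}$$
are nonempty. Lemma \ref{nest} gives an integer $j$ such that $jX\bmod 1$ meets all of them. So the points $j\ell(v_k)w_q$, $k\ge1$, form a $2\epsilon$-dense subset of $\mathbb T^n$.

With $u\in SL(n,\mathbb Z)$ as in Lemma \ref{circle}(2), the set $u^jA$ contains the points
$$u^j(a+v_k)=u^ja+j\ell(v_k)w_q+v_k,\qquad k\ge1.$$
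The first term does not depend on $k$, the second runs over a $2\epsilon$-dense set, and the third has norm less than $\epsilon$. Therefore $u^jA$ is $3\epsilon$-dense.
\end{proof}

The same proof gives \cite[Corollary 4.1]{do1}.

\begin{corollary}
For $n\ge 2$, the action on $\mathbb T^n$ of every finite index subgroup of $SL(n,\mathbb Z)$ has the Glasner property.
\end{corollary}

\begin{proof}
The subgroup contains $u^p$ for some $p\ge1$. Since Lemma \ref{nest} provides arbitrarily long intervals, $j$ can be chosen divisible by $p$.
\end{proof}

\subsection{Proof of Theorem \ref{quant}}

The Fourier inequality (\ref{fourier}) below and the separation of rational from irrational differences go back to \cite{ap}, and are used in \cite{kl,do1,bf1}. We depart from \cite{do1} in two places. Powers of a transvection replace the random walk, and a positivity argument replaces the estimates of Ramanujan sums.

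Write $\Gamma=SL(n,\mathbb Z)$ and $e(t)=e^{2\pi it}$. Fix a set $A\subset \mathbb T^n$ of $k\ge 1$ points, and put
$$S_{\mathbf m}(g)=\sum_{x\in A}e(\langle\mathbf m,gx\rangle)\qquad(\mathbf m\in\mathbb Z^n,\ g\in\Gamma).$$
Choose an integer $Q\ge2$ such that $Qz=0$ for every rational point $z$ of $A-A$. Let $H\subset\Gamma$ contain exactly one lift of each element of the finite group $\Gamma\bmod Q$. Let $u_q\in\Gamma$ be the transvection given by Lemma \ref{circle}(2) for the form
$$\ell_q(x)=\sum_{i=1}^{n-1}q^{2i}(x_{i+1}-qx_i).$$
For a bounded function $\phi:\Gamma\to[0,\infty)$, define
$$E(\phi)=\limsup_{q\to\infty}\ \limsup_{N\to\infty}\ \frac{1}{N\cdot\#H}\sum_{j=1}^N\sum_{h\in H}\phi(hu_q^j).$$
This upper mean is monotone, subadditive and positively homogeneous. It satisfies $E(1)=1$, and $E(\phi)^2\le E(\phi^2)$ by the Cauchy--Schwarz inequality.

\begin{lemma}\label{mean}
Let $\mathbf m=r\mathbf v$, where $r$ is a positive integer and $\mathbf v\in\mathbb Z^n$ is primitive. Then $E(|S_{\mathbf m}|^2)\le 2r^nk$.
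\end{lemma}

\begin{proof}
Expand $|S_{\mathbf m}(g)|^2=\sum_{x,y\in A}e(\langle\mathbf m,g(x-y)\rangle)$, with $g=hu_q^j$.

Suppose first that $x-y$ is represented by a vector $z\in\mathbb R^n\setminus\mathbb Q^n$. Its term equals
$$e(\langle\mathbf m,hz\rangle)\,e(j\theta),\qquad \theta=\langle h^T\mathbf m,w_q\rangle\,\ell_q(z).$$
The first factor of $\theta$ is a nonzero integer polynomial in $q$. The second is a polynomial in $q$ whose coefficients include, up to sign, every coordinate of $z$. As one coefficient is irrational, Lagrange interpolation shows that $\ell_q(z)$ is rational for only finitely many integers $q$. So for every large $q$ the number $\theta$ is irrational, and $\frac1N\sum_{j=1}^Ne(j\theta)\to0$. These terms contribute nothing to $E$.

The remaining terms add up to $F(g^T\mathbf v)$, where
$$F(\xi)=\sum_{D}\Big|\sum_{x\in D}e(r\langle\xi,x\rangle)\Big|^2\qquad(\xi\in\mathbb Z^n)$$
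and $D$ runs over the classes of $A$ modulo $\mathbb Q^n/\mathbb Z^n$. The function $F$ is nonnegative and depends only on $\xi\bmod Q$. By orthogonality of characters, its mean over $(\mathbb Z/Q\mathbb Z)^n$ is
$$\#\{(x,y)\in A^2:r(x-y)=0\}\le r^nk.$$

Fix $q$ and $j$. As $h$ runs over $H$, the matrix $g$ runs once over $\Gamma\bmod Q$, so $g^T\mathbf v\bmod Q$ is uniformly distributed on the $\Gamma$-orbit of $\mathbf v$ modulo $Q$. This orbit consists of all $\xi$ with $\gcd(\xi_1,\dots,\xi_n,Q)=1$. Indeed, the Euclidean algorithm moves such a $\xi$ by an element of $\Gamma$ to $(d,0,\dots,0)$ with $\gcd(d,Q)=1$. This is congruent to the primitive vector $(d,Q,0,\dots,0)$, and by the same algorithm $\Gamma$ is transitive on primitive vectors. The density of the orbit in $(\mathbb Z/Q\mathbb Z)^n$ is therefore
$$\prod_{p\mid Q,\ p\text{ prime}}(1-p^{-n})\ge\prod_{b=2}^\infty(1-b^{-2})=\frac12.$$
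Since $F\ge0$, its mean over the orbit is at most $2r^nk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Put $s=n+\delta/2$. Fix a smooth function $\psi$ on $\mathbb R^n$ with integral $1$ and support in $(-1,1)^n$. Its Fourier transform satisfies $|\hat\psi(\xi)|\le C|\xi|^{-s}$, where $C$ depends only on $n$ and $\delta$. The smooth function
$$f(x)=\epsilon^{-n}\sum_{\mathbf p\in\mathbb Z^n}\psi\Big(\frac{x+\mathbf p}{\epsilon}\Big)=\sum_{\mathbf m\in\mathbb Z^n}\hat\psi(\epsilon\mathbf m)\,e(\langle\mathbf m,x\rangle)$$
on $\mathbb T^n$ vanishes whenever $d_L(x,0)\ge\epsilon$.

Let $g\in\Gamma$. Since $gA$ is not $\epsilon$-dense, there is a point $y$ with $\sum_{x\in A}f(gx-y)=0$. The frequency $\mathbf m=\mathbf 0$ contributes $k$ to this sum, so
\begin{equation}\label{fourier}
k\le C\epsilon^{-s}\sum_{\mathbf m\ne\mathbf 0}|\mathbf m|^{-s}\,|S_{\mathbf m}(g)|.
\end{equation}
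The series converges uniformly in $g$, because $s>n$ and $|S_{\mathbf m}|\le k$. We may therefore bound its upper mean term by term. Writing $\mathbf m=r\mathbf v$ with $\mathbf v$ primitive and applying Lemma \ref{mean}, we get
$$k\le C\epsilon^{-s}\sqrt{2k}\ \sum_{r=1}^\infty r^{n/2-s}\sum_{\mathbf v\in\mathbb Z^n\setminus\{\mathbf 0\}}|\mathbf v|^{-s}.$$
Both series converge, since $s>n$ and $s-n/2>n/2\ge1$. Hence $k\le C_{n,\delta}\,\epsilon^{-2s}=C_{n,\delta}\,\epsilon^{-2n-\delta}$.
\end{proof}

\section{Concluding remarks}

For a given $\epsilon$, the proof of Theorem \ref{main} needs only two consecutive values of $q$, and $n-1$ forms for each. So the powers of $2(n-1)$ explicit matrices suffice for all infinite sets $A$. When $n=2$ these powers are
$$\begin{pmatrix}1-jq& j\\ -jq^2&1+jq\end{pmatrix},\qquad j\in\mathbb Z.$$
No single transvection $u$ works for all $A$ and all $\epsilon$, because $u$ preserves the map $\ell:\mathbb T^n\to S^1$.

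The exponent in Theorem \ref{quant} cannot be lowered below $n+1$; compare the lower bound for the circle in \cite{bp}. Indeed, there are $d^n\prod_{p\mid d}(1-p^{-n})\ge d^n/2$ points of order $d$ in $\mathbb T^n$. So the points of order at most $M$ form an invariant set of size at least $M^{n+1}/(2n+2)$. None of them has its first coordinate in $(0,1/M)$, so this set is not $\frac1{2M}$-dense.

\begin{question}
Where between $n+1$ and $2n$ does the infimum of the admissible exponents in Theorem \ref{quant} lie?
\end{question}

\end{document}
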